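# Herding and Social Networks: Witnessed Overturning

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which observation networks lead Bayesian agents to herd, that is, to settle almost surely on one action. A herd forms when agents observe all predecessors, but need not form when they observe only the last one. Çelen and Kariv (2004) left open the case of several recent predecessors. We show that two suffice. More generally, a network with finite memory guarantees a herd if and only if it does not divide permanently and contains no arbitrarily large group of agents placed in parallel or in series. We also characterize herding on all stationary random networks, and give an exact tail condition for herding on the line under symmetric, atomless signals. The common mechanism is *witnessed overturning*: an agent who sees both sides of a reversal can gain from her private signal, and society can make only a finite total gain.

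## 1 Introduction

People who watch one another often end up doing the same thing. Physicians converge on a treatment, and firms converge on a technology. The classical theory of social learning explains this by showing that, with probability one, all sufficiently late agents take the same action. That explanation assumes that everyone observes the entire history. Does society still settle when individuals observe only a few others? Which networks allow dissent to recur forever?

Research on networks has mostly addressed a different question: whether a late agent is likely to be correct. Much less is known about the realized sequence of actions, because without a public history there is no public belief to which the martingale convergence theorem applies. Çelen and Kariv (2004) show that the loss is real. When each agent observes only her immediate predecessor, actions can switch infinitely often. They leave open what happens when agents observe more than one recent action, a case in which equilibrium cutoffs are hard to track.

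To answer these questions, we use the standard model with two states and two actions. A network *guarantees a herd* if actions converge almost surely in every equilibrium, whenever the informativeness of private signals is bounded away from zero. Signals may differ across agents and may be bounded or unbounded.

We first consider deterministic networks. Theorem 1 identifies three obstacles to herding:

1. Society may divide permanently.
2. Arbitrarily many agents may act *in parallel*, with no information passing among them.
3. Arbitrarily many agents may be placed *in series*, so that information from the first reaches the last only through all of them.

Each obstacle prevents the guarantee on any network. If the network has finite memory, or is transitive, there are no other obstacles. In particular, a herd forms when agents observe their two immediate predecessors, whatever else they observe.

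We next consider stationary random networks, in which every agent draws the lags she observes from the same distribution. Theorem 2 shows that such a network guarantees a herd if and only if the shortest lag has finite mean, the lags are aperiodic, and an agent observes two or more actions with positive probability. This characterization also holds when signals are required to be identically distributed.

Our approach builds on Noguchi, Sato, Shimizu, and Sugano (2026). They rank finite networks through two rival forces: the *responsiveness* of actions to private signals, and the inference that observers draw when an agent *overturns* her predecessors. We use each force to bound the other. An agent who sees both an overturning and the action it overturned faces conflicting advice, so she can profit from her own signal. Successors inherit this gain by imitation. Since payoffs are bounded, witnessed overturnings cannot go on forever. For necessity, we adapt their *probe signals*, which are tuned to be decisive at one chosen history, to generate overturnings that nobody witnesses in time.

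Section 5 turns to the tails of the signal distribution. With identically distributed signals, a herd is almost surely correct exactly when signals are unbounded. Our theorems therefore give almost sure learning under unbounded signals and new impossibility results under bounded signals. On the line, herding itself depends on the tails, and Proposition 2 gives the exact condition.

### 1.1 Literature

Herding on the complete network is due to Banerjee (1992), Bikhchandani, Hirshleifer, and Welch (1992), and Smith and Sørensen (2000). Mossel, Mueller-Frank, Sly, and Tamuz (2020) study it through a static equilibrium concept, and Chen (2026a) considers more than two states. Acemoglu, Dahleh, Lobel, and Ozdaglar (2011) characterize learning *in probability* on networks under unbounded signals. Rosenberg and Vieille (2019) ask when the expected number of mistakes is finite. To our knowledge, no earlier paper characterizes almost sure herding within either class of networks considered here.

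The closest arguments concern large populations. Banerjee and Fudenberg (2004) obtain consensus in a continuum of agents who sample at least two others. Lévy, Pęski, and Vieille (2024) bound disagreement in a steady state with a changing environment. Both exploit the value of a private signal after a mixed sample, and Lemma 1(ii) is a version of that idea. Consensus among almost all agents still allows infinitely many dissenters. Ruling them out requires us to control every agent, including those whose overturnings are witnessed only indirectly and after unboundedly long delays.

Our results also bear on learning from bounded signals. Drakopoulos, Ozdaglar, and Tsitsiklis (2013) show that it fails in equilibrium when agents observe exactly their last $K$ predecessors. Antic and Pei (2026) study agents who see summary statistics of such a window. Sugano (2026) and Chen (2026b) construct deterministic networks on which learning succeeds. Chen also shows that it fails if, among any two agents observed by a third, the later observes the earlier. Our impossibility result complements his, because it holds no matter which further links are added.

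## 2 Illustrative Example

This section answers the question of Çelen and Kariv (2004) in their own model. The formal analysis starts in Section 3.

Signals $s_1,s_2,\dots$ are independent and uniform on $[-1,1]$, and an investment pays the sum of all signals. Since future signals have mean zero, agent $n$ in effect chooses $x_n\in\{-1,1\}$ to maximize
$$v_n=\mathbb E[x_n(s_1+\dots+s_n)].$$
She chooses the sign of $m_n+s_n$, where $m_n$ is the expectation of $s_1+\dots+s_{n-1}$ given the actions she observes.

**Example 1.** Suppose each agent observes only her immediate predecessor. By symmetry, $m_{n+1}=v_nx_n$, so $v_{n+1}=(1+v_n^2)/2$. Whatever the history, agent $n+1$ switches with probability $z_n=(1-v_n)/2$. Since $z_{n+1}=z_n(1-z_n)$, we have $nz_n\to1$. Almost surely, there are infinitely many switches. This is the finding of Çelen and Kariv. ∎

**Example 2.** Suppose each agent observes her last $K\ge2$ predecessors. We first check that $|m_n|\le1$ for all $n$. If this holds for $n$, the expectation of $s_1+\dots+s_n$ given her observation and her action is $(m_n+x_n)/2\in[-1,1]$. The next agent's observation is a function of these, so $|m_{n+1}|\le1$. It follows that $v_n=\mathbb E[1+m_n^2]/2\le1$.

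Agent $n+1$ could copy her two immediate predecessors when they agree, and choose the sign of $s_{n+1}$ otherwise. Her optimal rule does at least as well, so
$$v_{n+1}\ge\tfrac12(v_{n-1}+v_n)+\tfrac12\,\mathbb P(x_{n-1}\ne x_n).$$
Thus $v_{n+1}+v_n/2$ rises at each date by at least half the probability of a switch. It starts at $v_2+v_1/2=7/8$ and never exceeds $3/2$. The expected number of switches is therefore at most $5/4$, and a herd forms almost surely. ∎

In Example 1, an agent who overturns is nearly indifferent. She gains almost nothing, and her successor cannot tell that an overturning occurred. In Example 2, the successor witnesses the overturning, and a fixed gain follows. The rest of the paper determines how much witnessing is needed.

## 3 Model

Agents $n=1,2,\dots$ act in order. The state $\theta\in\{L,H\}$ takes each value with probability $1/2$. Agent $n$ chooses $a_n\in\{0,1\}$. Action $0$ is correct in state $L$, and action $1$ is correct in state $H$.

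Agent $n$ receives a private signal $s_n$ with law $\pi_n(\cdot\mid\theta)$. Signals are independent given the state, and each agent's two laws are mutually absolutely continuous. The *informational environment* $(\pi_n)_{n\ge1}$ is *uniformly informative* if, for some $\delta>0$, each agent's two laws are at total variation distance at least $\delta$. We consider only such environments. An environment is *common* if $\pi_n$ does not depend on $n$.

A *network* is a sequence of neighborhoods $\mathcal N_n\subseteq\{1,\dots,n-1\}$. They may be random, in which case they are independent of one another, the state, and the signals. Their distributions and the environment are common knowledge.

Agent $n$ sees $\mathcal N_n$, the actions of its members, and $s_n$. In an *equilibrium*, each agent maximizes the probability of being correct given what she sees. Ties may be broken in any way, including by independent private randomization.

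A *switch* is a date $n$ with $a_n\ne a_{n+1}$. A *herd* forms if there are finitely many switches.

**Definition 1.** A network *guarantees a herd* if a herd forms almost surely in every equilibrium of every uniformly informative environment.

## 4 Main Analysis

### 4.1 Responsiveness and Overturning

Fix an equilibrium. Let $e_n\le1/2$ be the probability that agent $n$ is wrong, and let $d(i,j)=\mathbb P(a_i\ne a_j)$. The function $d$ satisfies the triangle inequality. We measure the *responsiveness* of agent $n$ by
$$\rho_n=\mathbb E[\min\{q_n,1-q_n\}],\qquad q_n=\mathbb P\big(a_n=1\mid\theta,\mathcal N_n,(a_j)_{j\in\mathcal N_n}\big).$$

**Lemma 1.** *Let $\kappa=2/\delta$. The following hold conditional on each realization of $\mathcal N_n$.*

*(i) If $j<n$, then $\rho_n\le d(j,n)$.*

*(ii) If $i,j\in\mathcal N_n$, then $d(i,j)\le\kappa(e_i+e_j-2e_n)$. In particular, $e_n\le e_i$.*

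*(iii) If $i\in\mathcal N_n$, then $d(i,n)\le\kappa(e_i-e_n+\rho_n)$.*

Part (i) says that responsiveness creates disagreement. Part (ii) says that witnessed disagreement reduces error. Part (iii) says that an agent overturns a neighbor only to the extent that she is more accurate or is responsive. Sufficiency in both theorems uses nothing else about equilibrium behavior.

### 4.2 Deterministic Networks

There is a *link* from $j$ to $n$ if $j\in\mathcal N_n$. Paths follow links. If a path leads from $j$ to $n\ne j$, then $j$ is an *ancestor* of $n$, and $n$ is a *descendant* of $j$.

**Definition 2.** A finite set of agents is *parallel* if no member is an ancestor of another. It is *serial* if some path leads from its first member to its last, and every such path contains the whole set. A network is *undivided* if no agent has both infinitely many descendants and infinitely many non-descendants.

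**Definition 3.** A network has *memory $K$* if, for every $t$, at most $K$ of the agents $1,\dots,t$ are observed by agents after $t$. It has *finite memory* if this holds for some $K$. It is *transitive* if $j\in\mathcal N_n$ implies $\mathcal N_j\subseteq\mathcal N_n$.

Finite memory limits how many actions remain on record, but not how long they remain there.

**Theorem 1.** *A deterministic network that has finite memory or is transitive guarantees a herd if and only if*

*(a) it is undivided,*

*(b) its parallel sets have bounded size, and*

*(c) its serial sets have bounded size.*

*In that case, every network obtained by adding links, deterministic or random, also guarantees a herd. Conditions (a)–(c) are necessary on every deterministic network.*

**Corollary 1.** *Every network in which each agent observes her two immediate predecessors guarantees a herd.*

We outline the proof, which is in Appendix B. For sufficiency, we cover society by finitely many paths. We then assign to each agent, with boundedly many exceptions, a *detour* that bypasses her. The agent at the end of the detour is her witness. The difficulty is that one reduction in error may be charged to many agents. Finite memory lets us reroute the detours so that they have bounded overlap, even though their lengths may be unbounded. This gives $\sum_n\rho_n<\infty$. For necessity, we build the environment in stages, so that at each stage a large parallel or serial group follows its private signals.

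**Example 3.** Start from the line, on which each agent observes her immediate predecessor. Let every hundredth agent also observe the agent $k$ places before her. If $k=100$, any set of multiples of $100$ is serial, and a herd is not guaranteed. If $k=101$, every late agent is bypassed by a link, and a herd is guaranteed. In both networks, 99 percent of agents observe a single action.

Next, let agents arrive in finite cohorts, each observing all earlier cohorts. This network is transitive. It guarantees a herd if and only if cohort sizes are bounded. ∎

### 4.3 Stationary Networks

Let $D$ be a random set of positive integers, possibly empty or infinite, and let $D_1,D_2,\dots$ be independent copies. The associated *stationary network* is
$$\mathcal N_n=\{n-\ell:\ \ell\in D_n,\ \ell<n\}.$$
Examples include the line, windows of recent predecessors, the complete network, and independent links whose probabilities depend on distance. Let $M=\min D$, with $\min\emptyset=\infty$. Call a lag $\ell$ *possible* if $\mathbb P(\ell\in D)>0$.

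**Theorem 2.** *For a stationary network, the following are equivalent.*

1. *The network guarantees a herd.*
2. *A herd forms almost surely in every equilibrium of every common environment.*
3. *$\mathbb E[M]<\infty$, $\mathbb P(|D|\ge2)>0$, and the possible lags have greatest common divisor one.*

*Under these conditions, the expected number of switches is finite.*

Finite mean ensures that only finitely many agents observe no one. The divisor condition prevents society from splitting into separate classes. Given these, any positive probability of a second observation removes the instability found by Çelen and Kariv.

## 5 The Role of Signal Tails

Throughout this section, the environment is common.

### 5.1 Correct and Incorrect Herds

Signals are *unbounded* if the likelihood ratio $d\pi(\cdot\mid H)/d\pi(\cdot\mid L)$ has essential infimum $0$ and essential supremum $\infty$.

**Proposition 1.** *Fix any network and any equilibrium in which a herd forms almost surely. If signals are unbounded, the herd is almost surely correct. Otherwise, it is wrong with positive probability, and $\lim_ne_n>0$.*

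The conclusions of Smith and Sørensen (2000) on correct and incorrect herds therefore extend to all the herding networks of Theorems 1 and 2. With unbounded signals, only finitely many agents ever err. With bounded signals, learning fails even in probability. For instance, the networks of Sugano (2026) and Chen (2026b) cease to learn once agents also observe their two immediate predecessors.

### 5.2 A Single Observation

Let $F$ be the unconditional distribution function of the private belief $\mathbb P(H\mid s_n)$. We set $|\log0|=\infty$.

**Proposition 2.** *Suppose that $F$ is continuous and $F(p)=1-F(1-p)$ for all $p$. On the line, a herd forms almost surely if*
$$\int_0^{1/2}|\log F(p)|\,dp<\infty.$$
*If the integral is infinite, a herd has probability zero on the line, and on every stationary network with $|D|=1$ and $\mathbb E[M]<\infty$.*

Gaussian signals satisfy the condition, and bounded signals violate it. If $F(p)=\exp(-p^{-\gamma})$ near zero, the line herds exactly when $\gamma<1$. For $\gamma\ge1$, the error probability tends to zero, yet infinitely many agents err. With two observed predecessors, only finitely many do.

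## 6 Conclusion

Herding does not require a public history. It is enough that reversals be witnessed, and that the witnessing of too many agents not rest on the same reduction in error. Theorems 1 and 2 turn this requirement into exact conditions for finite-memory, transitive, and stationary networks.

Two questions remain open. We do not know whether conditions (a)–(c) suffice on all deterministic networks. Also, our proof of their necessity uses signals that differ across agents, so weaker conditions may suffice on nonstationary networks when the environment is common.

## Appendix A: Proof of Lemma 1

Condition on $\mathcal N_n$. This does not change the joint law of the state and the earlier actions.

Choose a set $A$ of signals with $\pi_n(A\mid H)-\pi_n(A\mid L)\ge\delta$, and let $\bar\pi$ be the average of these two probabilities. The *private rule* chooses action $1$ with probability $\frac12+\frac12(\mathbf 1_A(s_n)-\bar\pi)$. Its error probability is at most $1/2-\delta/4$ in each state, and hence also conditional on any observation of earlier actions.

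**Part (i).** Given the state and all earlier actions, $a_j$ is fixed and $a_n=1$ with probability $q_n$. They differ with probability at least $\min\{q_n,1-q_n\}$.

**Part (ii).** Copying one of $i$ and $j$ at random gives error $(e_i+e_j)/2$. Conditional on $a_i\ne a_j$, it gives error exactly $1/2$. Using the private rule on that event instead shows that
$$e_n\le\frac{e_i+e_j}2-\frac\delta4\,d(i,j).$$
Taking $j=i$ gives $e_n\le e_i$.

**Part (iii).** Fix the observed actions, and suppose by symmetry that $a_i=1$. Conditional on them, let $\mu$ be the probability of $H$, $e$ the agent's error, $\rho$ her responsiveness, and $q$ her probability of choosing $0$ in state $H$. Her gain over copying $i$ is $g=1-\mu-e\ge0$. Her probability of choosing $0$ is $g+2\mu q$.

If $q\le1/2$, then $\mu q\le\rho$, so this probability is at most $2(g+\rho)$.

If $q>1/2$, then $\rho\ge\mu(1-q)\ge\mu-e$. By comparison with the private rule, $g+\rho\ge1-2e\ge\delta/2$.

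In both cases, the probability is at most $\kappa(g+\rho)$. Averaging over the observed actions proves the claim. ∎

## Appendix B: Proof of Theorem 1

### B.1 Detours

Suppose that parallel sets have at most $W$ members and serial sets have at most $R\ge2$ members.

Fix a finite path $P$. A *detour* is a path with at least one link that meets $P$ exactly at its first and last agents. It *skips* the agents of $P$ strictly between its ends, and *covers* the links of $P$ between its ends. A *segment* is a set of consecutive agents of $P$. A detour is *in* a segment if both its ends are.

At most $R$ agents of a segment are skipped by no detour in it. To see this, take a path from the segment's first agent to its last that avoids some agent $x$ of the segment. Two of its consecutive visits to $P$ lie on opposite sides of $x$, which gives a detour skipping $x$. The unskipped agents therefore form a serial set.

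**Lemma 2.** *If the network has memory $K$, all but at most $R$ agents of $P$ can be assigned detours that skip them, so that each link of $P$ is covered at most $3(R+1)K$ times, counting multiplicity.*

The induction below is similar in spirit to the factorization arguments of Simon (1990) and Bojańczyk and Pilipczuk (2016), but does not rely on their results.

*Proof.* Call two detours *disjoint* if they share no agent once the last agent of each is deleted. The *thickness* of a segment is the largest number of pairwise disjoint detours in it that cover a common link.

Thickness is at most $K$. Indeed, a detour covering the link that leaves $t\in P$ contains an agent $j\le t$, other than its last, who is observed by an agent after $t$.

It suffices to prove the following claim by induction on $k$.

> If a segment $I$ has thickness at most $k$, every agent skipped by a detour in $I$ can be assigned such a detour, so that each link is covered at most $3(R+1)k$ times.

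For $k=0$, there is nothing to assign. For $k\ge1$, divide $I$ from left to right into blocks $J_1,J_2,\dots$, closing a block as soon as its thickness reaches $k$. Every block except possibly the last has thickness $k$.

Deleting the last agent of any block leaves thickness at most $k-1$. Apply the induction hypothesis to each shortened block. This covers each link at most $3(R+1)(k-1)$ times, and leaves at most $R+1$ agents of each block unassigned.

We next show how to shorten detours. Let $\gamma$ be a detour in $I$ that starts before a block $J$ and ends after it. Then $J$ is not the last block, so there are $k$ disjoint detours in $J$ covering a common link. The detour $\gamma$ covers that link too. Since $I$ has thickness at most $k$, $\gamma$ shares an agent $w$ with one of them, say $\gamma'$. The ends of $\gamma$ lie outside $J$, so $w\notin P$.

Following $\gamma'$ to $w$ and then $\gamma$ gives a detour that starts in $J$ and ends where $\gamma$ does. Following $\gamma$ to $w$ and then $\gamma'$ gives one that starts where $\gamma$ does and ends in $J$.

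Now let $x\in J_m$ be unassigned and skipped by a detour in $I$. If that detour starts before $J_{m-1}$, move its start into $J_{m-1}$. If it ends after $J_{m+1}$, move its end into $J_{m+1}$. The result still skips $x$, and we assign it to $x$. Each link is covered by new detours belonging to agents from at most three blocks. This adds at most $3(R+1)$ to its count. ∎

In a transitive network, assign to each interior agent of $P$ the direct link from her predecessor on $P$ to her successor. Each link of $P$ is then covered at most twice.

### B.2 Sufficiency

Assume (a)–(c), together with finite memory or transitivity. Paths and ancestors refer to this network, but the equilibrium may be played on any network containing it. After averaging over neighborhoods, Lemma 1 applies to all the original links.

**Lemma 3.** $\sum_n\rho_n<\infty$.

*Proof.* Dilworth's (1950) theorem states that a partially ordered set, finite or infinite, whose antichains have at most $W$ elements is a union of $W$ chains. Each chain of the ancestor order lies on a path. Hence $W$ paths cover all agents.

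Fix $T$, and assign detours as in Section B.1 on each of these paths, truncated at $T$. Let $E$ be the set of agents up to $T$ who receive no detour, so that $|E|\le WR$. For every other $x\le T$, select one assigned detour, running from $u_x$ to $v_x$. The *loop* of $x$ has two sides: this detour, and the part of the covering path from $u_x$ to $v_x$. The sides meet only at their ends.

**Step 1: Bounded overlap.** Let $U$ be a set that contains the ancestors of its members. Each covering path leaves $U$ along at most one link. Thus there is an integer $\Gamma$, independent of $T$ and $U$, such that
$$\#\{x:\ u_x\in U,\ v_x\notin U\}\le\Gamma.\tag{1}$$
This applies to $U=\{1,\dots,t\}$. Since errors do not increase along links, it also applies to $U=\{n:e_n>\tau\}$. Integrating over $\tau\in[0,1/2]$ gives
$$\sum_x\Delta_x\le\Gamma/2,\qquad\text{where }\Delta_x=e_{u_x}-e_{v_x}.\tag{2}$$

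**Step 2: One loop.** Fix $x\notin E$. For $x\le t<v_x$, let $d_t=d(i,j)$, where $i$ and $j$ are the latest agents up to $t$ on the two sides of the loop. Lemma 1(i) gives $\rho_x\le d_x$. At $t=v_x-1$, both $i$ and $j$ are observed by $v_x$, so Lemma 1(ii) gives
$$d_{v_x-1}\le\kappa\big[(e_i-e_{v_x})+(e_j-e_{v_x})\big].$$

Consider a date $y$ with $x<y<v_x$. If $y$ is not on the loop, then $d_{y-1}=d_y$. Otherwise, let $y^-$ precede $y$ on her side. The triangle inequality and parts (iii) and (i) of Lemma 1 give
$$d_{y-1}\le d_y+\kappa(e_{y^-}-e_y)+\kappa\rho_y\le(1+\kappa)d_y+\kappa(e_{y^-}-e_y).\tag{3}$$

For such an agent $y$ on the loop, write $x\rhd y$ if $y\notin E$ and $v_y<v_x$. Every other such agent either lies in $E$ or satisfies $u_y\le v_x-1<v_y$. By (1), there are at most $WR+\Gamma$ of these.

Work backward from $v_x-1$ to $x$. Use the first bound in (3) when $x\rhd y$, and the second otherwise. The reductions in error along the two sides sum to at most $2\Delta_x$. With $C=2\kappa(1+\kappa)^{WR+\Gamma}$, we obtain
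$$\rho_x\le C\Big(\Delta_x+\sum_{y:\,x\rhd y}\rho_y\Big).\tag{4}$$

**Step 3: Summation.** If $x\rhd y$, then $u_x\le y<v_x$. By (1), each $y$ has at most $\Gamma$ such agents $x$. Likewise, in a sequence $x_1\rhd\dots\rhd x_m$, we have $u_{x_i}\le x_m<v_{x_i}$ for every $i$, so $m\le\Gamma$.

Iterating (4) therefore terminates after at most $\Gamma$ rounds, and each agent ends at most $\Gamma^{m-1}$ sequences of length $m$. Using (2),
$$\sum_{n\le T}\rho_n\le WR+\frac\Gamma2\sum_{m=1}^{\Gamma}C^m\Gamma^{m-1}.$$
The bound does not depend on $T$. ∎

*Proof of sufficiency.* Along any infinite path $n_1,n_2,\dots$, Lemmas 1(iii) and 3 give
$$\sum_kd(n_k,n_{k+1})\le\kappa\Big(\tfrac12+\sum_n\rho_n\Big)<\infty.$$
By the Borel–Cantelli lemma, actions converge almost surely along the path.

All but finitely many agents lie on those of the $W$ covering paths that are infinite. By (a), every agent on an infinite path is an ancestor of all sufficiently late agents. Hence, for any two infinite paths, some third path meets both infinitely often. Their limits therefore coincide almost surely, and a herd forms. ∎

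### B.3 Necessity

Take any deterministic network, and let agents break ties in favor of action $0$.

For $A,B\ge2$, a signal of *strengths* $(A,B)$ takes a value $h$ with likelihood ratio $A$, or a value $l$ with likelihood ratio $1/B$. Explicitly,
$$\pi(h\mid L)=\frac{B-1}{AB-1}\le\frac1A,\qquad\pi(l\mid H)=\frac{A-1}{AB-1}\le\frac1B.$$
Its total variation distance is $(A-1)(B-1)/(AB-1)\ge1/3$. Every environment below is thus uniformly informative.

An agent is *weak* if her strengths are $(2,2)$. Agents are weak unless we specify otherwise. An agent *follows her signal* if she chooses $1$ exactly after $h$.

**Step 1: Preliminary cases.** Call an agent who observes no one a *source*. If there are infinitely many sources, they follow independent weak signals, and no herd forms. Assume from now on that there are finitely many.

Suppose that an agent $r$ violates (a). List the sources other than $r$, followed by $r$, as $z_1,\dots,z_m$. Give $z_k$ strengths $(A_k,A_k)$ with $A_k>2A_1\cdots A_{k-1}$.

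By induction, each agent acts according to the signal of the last-listed agent among herself and her ancestors. She either holds that signal or sees it in a neighbor's action, and it outweighs everything else she sees. With positive probability, $r$ receives $h$ and the other listed agents receive $l$. Then infinitely many agents choose each action.

Suppose instead that infinitely many agents are observed by no one. List only the sources, and give them strengths as above. Give every unobserved non-source the strengths $(A,A)$, where $A>A_1\cdots A_m$. These agents affect nobody and follow their own signals, so no herd forms.

We may now assume that (a) holds and that finitely many agents are unobserved. An agent with finitely many descendants is either unobserved or an ancestor of an unobserved agent. Hence every sufficiently late agent has infinitely many descendants, and by (a) has finitely many non-descendants.

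**Step 2: Starting a stage.** Suppose that (b) or (c) fails. Let the signals of agents $1,\dots,t$ be given, and fix $\varepsilon>0$. We will specify signals up to some $t'>t$ so that both actions occur in $(t,t']$ with probability at least $1-\varepsilon$. Repeating this with $\varepsilon=2^{-k}$ at stage $k$ gives infinitely many switches almost surely.

Choose $r>t$ with finitely many non-descendants. Let $Z$ be the set of her non-descendants other than herself, and let $T=\max(Z\cup\{r\})$. All agents in $(t,T]$ except $r$ are weak.

The actions in $Z$ depend only on the signals in $Z$. Any observation of them has likelihood ratio in $[1/\Lambda,\Lambda]$ for some finite $\Lambda\ge1$. Give $r$ strengths $(3\Lambda,3\Lambda)$, so that she follows her signal. By induction,

> (∗) a weak descendant of $r$ copies $a_r$ if all her ancestors after $T$ are weak.

Let $O=(a_j)_{j\in Z\cup\{r\}}$. Choose $\eta>0$ such that $\mathbb P(O=o,\theta)\ge\eta$ for both states and every value $o$ that can occur. Any observation determined by $O$ then has likelihood ratio in $[2\eta,1/(2\eta)]$.

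**Step 3: Parallel sets.** If (b) fails, choose a large parallel set after $T$, and give its members strengths $(1/\eta,1/\eta)$. By (∗), each member's observation is determined by $O$, so she follows her signal. If the set is large enough, both actions occur in it with probability at least $1-\varepsilon$.

**Step 4: Serial sets.** Suppose that (c) fails. Nonempty subsets of serial sets are serial, so there are serial sets $c_0<\dots<c_m$ after $T$ with $m$ arbitrarily large. We choose $m$ at the end.

Call an agent *inner* if she lies on a path from $c_0$ to $c_m$. The definitions imply three facts:

- Every inner agent other than $c_0$ has an inner neighbor.
- No link between inner agents jumps over any $c_k$.
- A non-inner neighbor of an inner agent is not a descendant of $c_0$.

We will make $c_0$ and some of the other $c_k$ *active*, and leave all remaining agents in $(T,c_m]$ weak. By the third fact and (∗), the action of any non-inner neighbor of an inner agent equals a fixed coordinate of $O$. The *type* of $c_k$ is the set $S$ of coordinates she observes in this way. There are finitely many types, and their number does not depend on $m$. All active agents after $c_0$ will have the same type $S$.

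Give $c_0$ strengths $(4/\eta,4/\eta)$. Her error is at most $\eta/4$, and so is that of every inner agent.

We claim that each weak inner agent copies the latest active agent $c$ before her. By induction and the first two facts, she observes $a_c$ and some coordinates of $O$. Any realization of this observation has joint probability at least $3\eta/4$ with the state in which $a_c$ is correct, and at most $\eta/4$ with the other state. Odds of three to one outweigh a weak signal, which proves the claim.

Consequently, each active agent after $c_0$ observes exactly $O_S$ and the previous active agent's action. For each possible value $o$ of $O_S$ in turn, we now use a block of consecutive active agents as probes.

Let $\lambda$ be the likelihood ratio of $\{O_S=o\}$. Give agent $j=0,1,\dots$ of the block the strengths
$$(A_j,\lambda A_j),\qquad A_j=(2-2^{-j})A.$$
The first agent's observation is determined by $O$ and the signals of earlier active agents. We can thus choose $A$ so large that both her strengths are at least two and she follows her signal. This choice depends only on $\eta$, $\lambda$, and the earlier blocks.

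On $\{O_S=o\}$, every agent in the block follows her signal. Indeed, suppose that agent $j-1$ does. Agent $j$'s odds of $H$ are $\lambda A_{j-1}>1$ after action $1$, and $1/A_{j-1}<1$ after action $0$. A contrary signal changes them to $A_{j-1}/A_j<1$ and $A_j/A_{j-1}>1$, respectively.

The strengths in the block are bounded independently of its length. We can therefore make the block so long that, in each state, both signals occur in it with probability at least $1-\varepsilon$. These signals are independent of $O$ given the state. Since there is a block for every $o$, both actions occur with probability at least $1-\varepsilon$.

The total number $m(S)$ of agents in these blocks does not depend on the serial set. Choose $m\ge\sum_Sm(S)$. Some type $S$ then occurs at least $m(S)$ times among $c_1,\dots,c_m$, and we use that type. This completes the stage and the proof of Theorem 1. ∎

## Appendix C: Proofs of Propositions 1 and 2

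### C.1 Proof of Proposition 1

Since a herd forms almost surely, $e_n$ converges to the probability that it is wrong. Moreover, $\rho_n\le d(n-1,n)\to0$.

Suppose that signals are unbounded, and fix $\eta\in(0,1/2)$. Whenever agent $n$'s belief before seeing her signal lies in $[\eta,1-\eta]$, each action has probability bounded away from zero in each state, uniformly in $n$. As $\rho_n\to0$, the probability of such a belief tends to zero. Thus $\limsup_ne_n\le\eta$, and so $e_n\to0$.

The converse is a standard argument; compare Drakopoulos, Ozdaglar, and Tsitsiklis (2013). By symmetry, suppose that $\pi(\cdot\mid L)\le C\pi(\cdot\mid H)$ for some $C$. If the herd is wrong with positive probability in state $H$, we are done.

Otherwise, condition on all neighborhoods. There are countably many action sequences that are eventually $1$, so one of them has positive probability in state $H$. Its probability in state $\theta$ is $\prod_n(1-p_n^\theta)$, where $p_n^\theta$ is the probability that agent $n$ leaves the sequence when her predecessors have followed it. Hence $p_n^H<1$ for all $n$, and $\sum_np_n^H<\infty$.

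Mutual absolute continuity gives $p_n^L<1$, and we have $p_n^L\le Cp_n^H$. The sequence therefore has positive probability in state $L$. This holds for almost every realization of the neighborhoods, so a wrong herd has positive probability. ∎

### C.2 Proof of Proposition 2

Let $|D|=1$ and $\mathbb E[M]<\infty$. Ties have probability zero. By induction and symmetry, each agent has the same error probability in both states. For $e\in[0,1/2]$, define
$$G(e)=2\int_0^eF(p)\,dp,\qquad\psi(e)=e-G(e).$$
The function $G$ is convex, and $\psi$ is nondecreasing because $G'=2F\le1$.

**Step 1: Errors.** Consider an agent whose neighbor has error $e$. She overturns exactly when her private belief in the state favored by that neighbor is below $e$. If the neighbor is right, this has probability
$$w(e)=2\int_0^ep\,dF(p)=eG'(e)-G(e).$$
If the neighbor is wrong, it has probability $2\int_0^e(1-p)\,dF(p)\ge w(e)$. Her error is therefore $\psi(e)$, and her overall probability of overturning is
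$$G(e)+2(1-e)w(e)\le2eG'(e).\tag{5}$$

An agent who observes no one has error $\psi(1/2)$. Setting $e_m=1/2$ for $m\le0$, we obtain $e_n=\mathbb E[\psi(e_{n-M})]$. For all positive integers $\ell$ and $T$, telescoping gives
$$\sum_{n=1}^T(e_{n-\ell}-e_n)\le\ell/2.\tag{6}$$
It follows that
$$\sum_{m\ge1}G(e_m)\le\sum_{n\ge1}\mathbb E[G(e_{n-M})]\le\mathbb E[M]/2.\tag{7}$$
Let $b=\sup\{p:F(p)=0\}$. By continuity of $F$, $\psi(e)>b$ whenever $e>b$. Hence $e_n>b$ for all $n$, and (7) gives $e_n\to b$.

**Step 2: The integral.** By Tonelli's theorem,
$$J:=\int_b^{1/2}\frac{xG'(x)}{G(x)}\,dx=\int_0^{1/2}\log\frac{G(1/2)}{G(y)}\,dy.$$
Since $yF(y/2)\le G(y)\le F(y)$, $J$ is finite exactly when the integral in the proposition is finite.

**Step 3: The case $J<\infty$.** On the line, $e_n-e_{n+1}=G(e_n)$. The part of $J$ over $[e_{n+1},e_n]$ is therefore at least $e_{n+1}G'(e_{n+1})$. Hence $\sum_ne_nG'(e_n)<\infty$. By (5), the expected number of switches is finite.

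**Step 4: The case $J=\infty$.** Let $x_1>x_2>\dots$ be the successive record lows of $(e_n)_{n\ge1}$. They decrease to $b$. Monotonicity of $\psi$ gives $x_{k+1}\ge\psi(x_k)$, that is, $x_k-x_{k+1}\le G(x_k)$. Since $G$ is convex and $G'(x_k)\to0$,
$$G(x_{k+1})\ge G(x_k)\big(1-G'(x_k)\big)\ge G(x_k)/2$$
for large $k$. The part of $J$ over $[x_{k+1},x_k]$ is then at most $2x_kG'(x_k)$. Thus $\sum_ne_nG'(e_n)=\infty$, and (7) gives $\sum_nw(e_n)=\infty$.

Given the state and all earlier neighborhoods and actions, agent $n$ overturns her neighbor with probability at least $\sum_{m=1}^{n-1}\mathbb P(M=n-m)w(e_m)$. These bounds sum to infinity. By the conditional Borel–Cantelli lemma, infinitely many agents overturn their neighbors almost surely.

Each agent has one observer in expectation, and hence finitely many almost surely. Disagreement therefore occurs between arbitrarily late agents, and no herd forms. ∎

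## Appendix D: Proof of Theorem 2

That statement 1 implies statement 2 is immediate.

**Statement 3 implies statement 1.** Set $e_m=1/2$ for $m\le0$. Inequality (6) holds here too, since it uses only that errors lie in $[0,1/2]$. Let $e_n(D)$ be agent $n$'s error conditional on $D_n=D$. By Lemma 1(ii), $e_n(D)\le e_{n-\ell}$ for every $\ell\in D$. Define
$$g_n(\ell)=\mathbb E\big[\mathbf 1\{\ell\in D\}\,(e_{n-\ell}-e_n(D))\big]\ge0.$$

Let $M_\ell$ equal $\ell$ if $\ell\in D$, and $M$ otherwise. Then $g_n(\ell)\le\mathbb E[e_{n-M_\ell}]-e_n$. By (6),
$$\sum_ng_n(\ell)\le\mathbb E[M_\ell]/2<\infty.$$

Let $\mathcal G$ be the set of integers $k$ with $\sum_{n>|k|}d(n,n+k)<\infty$. By the triangle inequality, $\mathcal G$ is a subgroup of $\mathbb Z$.

Choose $\ell_1<\ell_2$ with $\mathbb P(\ell_1,\ell_2\in D)>0$. For $n>\ell_2$, Lemma 1(ii) gives
$$\mathbb P(\ell_1,\ell_2\in D)\,d(n-\ell_1,n-\ell_2)\le\kappa\big(g_n(\ell_1)+g_n(\ell_2)\big).$$
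Hence $k=\ell_2-\ell_1$ lies in $\mathcal G$. By Lemma 1(i), $\sum_n\rho_n<\infty$.

Now let $\ell$ be any possible lag, and let $n>\max\{k,\ell\}$. The set $D_n$ is independent of earlier actions. The triangle inequality and Lemma 1(iii) thus give
$$\begin{aligned}\mathbb P(\ell\in D)\,d(n-k,n-\ell)&\le d(n-k,n)+\mathbb P(\ell\in D_n,\ a_n\ne a_{n-\ell})\\&\le d(n-k,n)+\kappa\big(g_n(\ell)+\rho_n\big).\end{aligned}$$
The right side is summable. Hence $\ell-k\in\mathcal G$, and so $\ell\in\mathcal G$.

The possible lags have greatest common divisor one, so $1\in\mathcal G$. The expected number of switches is therefore finite.

**Statement 2 implies statement 3.** If $\mathbb E[M]=\infty$, then $\sum_n\mathbb P(\mathcal N_n=\emptyset)=\sum_n\mathbb P(M\ge n)=\infty$. Almost surely, infinitely many agents observe no one. With common binary signals of accuracy $2/3$, they follow their signals, and no herd forms. Hence $\mathbb E[M]<\infty$.

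If $\mathbb P(|D|\ge2)=0$, then $|D|=1$ almost surely. Proposition 2, with private beliefs uniform on $[1/3,2/3]$, contradicts statement 2.

Finally, suppose that the possible lags have a common divisor greater than one. Agents in different residue classes then act independently given the state. Take common binary signals of accuracy $2/3$, and suppose that a herd forms almost surely.

Its action is the limit along each of two conditionally independent classes, so it is almost surely constant in each state. Since $e_n\le1/3$ for all $n$, it must be correct in both states. This contradicts Proposition 1. ∎
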